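\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Elastic vs Inelastic\\ Geodesic Soliton Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pulsons are the particle-like solutions of the geodesic equation
$m_t+um_x+2mu_x=0$, $u=g*m$. Two pulsons recover their speeds after a rear-end
collision. The simulations of Fringer and Holm suggested that larger numbers of
pulsons do the same, whether or not the equation is integrable. We prove that
this is true for only one pulse shape. In a class of kernels that includes
smooth, peaked, oscillating and compactly supported ones, scattering is elastic
if and only if $g(x)=e^{-\kappa|x|}$, the Camassa--Holm peakon.
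\medskip

For every other kernel, collisions among $N$ pulsons can multiply the largest
height by a factor of order $\sqrt N$. If the crest of $g$ is rounded, the
optimal factor is $(\frac12+o(1))\sqrt N$, the most that conservation of momentum
and energy allows. The proof rests on two collision laws. A fast rounded pulson
fuses any finite group of slow pulsons into essentially one. A fast peaked pulson
transforms a slow pair by an explicit map that depends only on the slope of $g$
at its crest.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider collisions of positive solitary waves on the real line for the family
of equations
\begin{equation}\label{pde}
m_t+um_x+2mu_x=0,\qquad u=g*m,
\end{equation}
introduced by Fringer and Holm \cite{FH}. The Green's function $g$ is even,
decays at infinity and has $g(0)=1$. When it is positive definite, (\ref{pde})
is a geodesic equation on the diffeomorphism group. We write
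\[
h=1-g .
\]

\paragraph{Pulsons and their invariants.}
An $N$-pulson has $m=\sum p_i\,\delta(x-q_i)$ and $u=\sum p_i\,g(x-q_i)$. Its
parameters obey Hamilton's equations for $H=\frac12\sum p_ip_jg(q_i-q_j)$, namely
\begin{equation}\label{ode}
\dot q_i=P-\sum_j p_j\,h(q_i-q_j),\qquad
\dot p_i=p_i\sum_{j\ne i}p_j\,h'(q_i-q_j).
\end{equation}
The conserved quantities are
\begin{equation}\label{PK}
P=\sum_i p_i,\qquad K=\tfrac12P^2-H=\sum_{i<j}p_ip_j\,h(q_j-q_i).
\end{equation}
We work in $\Omega_N=\{q_1<\dots<q_N,\ p_i>0\}$. For Lipschitz $g$, the logarithms
of the momenta and of the gaps have derivatives $O(P)$, so no solution leaves
$\Omega_N$. Two symmetries will be used. \emph{Rescaling} replaces
$(q(t),p(t))$ by $(q(kt),kp(kt))$ with $k>0$. \emph{Reflection} replaces it by
$(-q(-t),p(-t))$ and reverses the labels.

\paragraph{Choice of Green's functions.}
We call $g$ \emph{admissible} if it has the following three properties.
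\begin{enumerate}
\item $g$ is even and Lipschitz, $g(0)=1$, and $g(x)<1$ for $x\neq0$.
\item $g$ is $C^2$ on $(0,\infty)$ except at finitely many \emph{corners}, near
which $g''$ is bounded. As $x\to\infty$, $g\to0$ and $|g'|+|g''|=O(x^{-3})$.
\item The crest is either \emph{peaked}, meaning $h'(0+)=\kappa>0$, or
\emph{rounded}, meaning $\alpha\le xh'(x)/h(x)\le\beta$ for small $x>0$, with
constants $1<\alpha\le\beta$.
\end{enumerate}
Neither monotonicity nor positive definiteness is assumed. The peakon $e^{-|x|}$
and the triangular compacton $(1-|x|)_+$ are peaked. Rounded examples from
\cite{FH} are the Gaussian, the compactons $(1-|x|^k)_+$ with $k>1$, and the
normalized Green's functions of $1+(-\partial^2)^s$, $s=2,3,\dots$. The normalized
Green's functions of $(1-\partial^2)^s$ for real $s>1$ are also rounded.

When $g$ has corners, a \emph{solution} is a locally Lipschitz curve that
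satisfies (\ref{ode}) almost everywhere, and along which the distances $q_j-q_i$
cross the corners with nonzero speed. The Appendix shows that solutions are
unique and that almost every initial point gives a global one. Solutions are
global unless an interval is named, and we identify them with their initial
points.

A \emph{scattering solution} is one for which, both as $t\to-\infty$ and as
$t\to+\infty$, all distances tend to infinity and the momenta tend to distinct
positive limits. These limits are the speeds, and also the heights, of the
separated pulses. They are necessarily ordered as $c_1^->\dots>c_N^-$ and
$c_1^+<\dots<c_N^+$. By (\ref{PK}),
\begin{equation}\label{cons}
\sum c_i^+=\sum c_i^-,\qquad \sum (c_i^+)^2=\sum (c_i^-)^2 .
\end{equation}
The solution is \emph{elastic} if the two sets of speeds coincide. For $N=2$ this
follows from (\ref{cons}).

\paragraph{Integrable and nonintegrable cases.}
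For $g=e^{-\kappa|x|}$, the eigenvalues of the matrix
\begin{equation}\label{lax}
\bigl(\sqrt{p_ip_j}\;e^{-\kappa|q_i-q_j|/2}\bigr)_{i,j}
\end{equation}
are conserved, so scattering is elastic for all $N$ \cite{CH,CF,BSS}. Fringer and
Holm solved the two-pulson problem for general $g$. They observed apparently
elastic multi-pulson collisions in simulations, conjectured that two-body
interactions dominate, and suggested that exact soliton behavior does not require
integrability. Two-body interactions were studied further in \cite{HSt,CKL}. Holm
and Hone \cite{HH1} found that the rounded kernel $2e^{-|x|}-e^{-2|x|}$ fails
several integrability tests. Its pulsons nevertheless appeared to scatter
elastically, and they asked for an analytical explanation. They later singled out
the peakon kernel by a functional equation for a Poisson bracket \cite{HH2}. None
of these works determines the outgoing speeds of three pulsons for a nonintegrable
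kernel.

There are related results for other equations. For generalized KdV equations,
Martel and Merle \cite{MM} and Mu\~noz \cite{Mu} proved inelasticity by making one
soliton much smaller than the other. We borrow this idea of separating the scales.
The growth of a dominant soliton at the expense of smaller ones is a familiar
prediction of the theory of soliton turbulence \cite{Z,SNSP}. For Newtonian
particles on a line, conservation of asymptotic velocities was studied by Hubacher
\cite{Hu}.

\paragraph{Elasticity and amplification.}
Define the \emph{amplification factor}
\[
A_N=\operatorname{ess\,sup}\ c_N^+/c_1^- ,
\]
taken over the scattering solutions in $\Omega_N$ with respect to Lebesgue
measure. A lower bound on $A_N$ therefore concerns a set of initial data of
positive measure.

\begin{theorem}\label{main}
Let $g$ be admissible. Every scattering solution satisfies
$c_N^+/c_1^-\le\frac12(1+\sqrt N)$. Moreover:
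\begin{enumerate}
\item[(i)] If $g=e^{-\kappa|x|}$ for some $\kappa>0$, then all scattering
solutions are elastic and $A_N=1$.
\item[(ii)] For every other $g$, we have $A_N>1$ for all $N\ge3$, and
\[
\liminf_{N\to\infty}A_N/\sqrt N>0 .
\]
\item[(iii)] If the crest is rounded, then
$\displaystyle\lim_{N\to\infty}A_N/\sqrt N=\tfrac12$.
\end{enumerate}
\end{theorem}

Part (i) is the known result recalled above. Parts (ii) and (iii) are the main
results of this paper.

\begin{corollary}
For admissible $g$, the following are equivalent: $g=e^{-\kappa|x|}$ for some
$\kappa>0$; all three-pulson scattering solutions are elastic; there is a constant
$C$, independent of $N$, such that $\|u(t)\|_\infty\le C\|u(0)\|_\infty$ for all
positive $N$-pulson solutions and all $t$.
\end{corollary}

\paragraph{Collision laws.}
Fix $b_1,\dots,b_n>0$ and $y_1<\dots<y_n$, and put $\mu=\sum b_j$. An
\emph{overtaking sequence} is a sequence of solutions with pulsons labelled
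$0,\dots,n$ such that, at $t=0$,
\[
c:=p_0\to\infty,\qquad X:=q_1-q_0\to\infty,\qquad X/c\to0,
\]
and $(q_j,p_j)\to(y_j,b_j)$ for $j\ge1$.

\begin{theorem}[Fusion]\label{fusion}
Let $g$ be admissible with a rounded crest. Along any overtaking sequence there
are times $t_c\to0$ and points $\xi_1(t),\xi_2(t)$ such that the following hold
for each $\eta>0$, uniformly in $t\in[t_c,\infty)$. The distance $\xi_2-\xi_1$
tends to infinity. The momentum within $\eta$ of $\xi_2$ is $c+o(1)$, the momentum
within $\eta$ of $\xi_1$ is $\mu+o(1)$, and the remaining momentum is $o(1)$.
\end{theorem}

When $n=2$ we write $a=b_1$, $b=b_2$ and $\sigma=y_2-y_1$.

\begin{theorem}[Peaked crests]\label{peaked}
Let $g$ be admissible with a peaked crest. Let $n=2$ and $r=e^{-\kappa\sigma}$.
Along any overtaking sequence, at the first positive time when $q_2-q_1=X$, the
triple $(p_0,p_1,q_1-q_0)$ tends to $(\tilde a,\tilde b,\tilde\sigma)$, where
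\begin{equation}\label{map}
\tilde a=\frac{a^2+2abr+b^2r}{a+br},\qquad
\tilde b=\frac{ab(1-r)}{a+br},\qquad
e^{-\kappa\tilde\sigma}=\frac{b^2r(1-r)}{a^2+2abr+b^2r}.
\end{equation}
\end{theorem}

\paragraph{Notation.}
The letter $C$ and the signs $\lesssim$, $\asymp$ involve constants that do not
change along the sequence under consideration. Let $\omega(x)$ be the essential
supremum of $|h'|$ on $(0,x]$. By admissibility, $h$ is bounded away from zero
outside each neighborhood of $0$, and
\begin{equation}\label{h1}
|g(x)|+|g'(x)|\le C(1+|x|)^{-2},\qquad |xh'(x)|\le Ch(x).
\end{equation}
Fix a small $x_*>0$, below all corners, with $h'>0$ on $(0,x_*]$. In the rounded
case,
\begin{equation}\label{h2}
(y/x)^\beta\le h(y)/h(x)\le(y/x)^\alpha\qquad(0<y\le x\le x_*).
\end{equation}
In both cases $h'(x)\asymp h(x)/x$ on $(0,x_*]$, and for each $M$,
\begin{equation}\label{h3}
\omega(Mx)\le C_M\,h'(x)\qquad(0<x\le x_*).
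\end{equation}

\section{Pulson Pairs and Free Flight}

Let $S$ be a group of consecutive pulsons. Define $P_S$ and $K_S$ by restricting
the sums in (\ref{PK}) to $S$, and put
\[
e_S=\sum_{j\notin S}p_j\,\bigl(1+\operatorname{dist}(q_j,S)\bigr)^{-2}.
\]
The other pulsons act on $S$ through $v(x)=\sum_{j\notin S}p_jg(x-q_j)$. They add
$v(q_i)$ to $\dot q_i$ and $-p_iv'(q_i)$ to $\dot p_i$, and without these terms
$P_S$ and $K_S$ would be constant. By (\ref{h1}), on the interval spanned by $S$
we have $|v|+|v'|\le Ce_S$ and $|h'(y)|\,|v(x+y)-v(x)|\le Ce_Sh(y)$. Hence
\begin{equation}\label{group}
|\dot P_S|\le Ce_SP_S,\qquad |\dot K_S|\le Ce_SK_S .
\end{equation}

For a pair $S=\{i,i+1\}$, set
\[
y=q_{i+1}-q_i,\qquad w=\frac{p_{i+1}-p_i}{P_S},\qquad
\lambda=\frac{4K_S}{P_S^2}=(1-w^2)h(y).
\]
Then
\begin{equation}\label{pair}
\dot y=P_S\,w\,h(y)+O(e_S),\qquad
\frac{d}{dt}\log\frac{p_{i+1}}{p_i}=P_S\,h'(y)+O(e_S).
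\end{equation}

\paragraph{Isolated pairs.}
An isolated pair with incoming speeds $c_1\neq c_2$ has
$\lambda=4c_1c_2/(c_1+c_2)^2<1$ and $\dot y^2=P^2h(h-\lambda)$. This is the
quadrature of \cite{FH}. Call two speeds \emph{ordinary} if they are distinct and
$\lambda$ is not the value of $h$ at a corner or at a zero of $h'$. In that case
$y$ turns around in finite time at the largest root of $h=\lambda$. The result is
a scattering solution in which the speeds are exchanged. By Sard's theorem, the
speed ratios that are not ordinary form a null set.

\paragraph{Perturbed pairs.}
Let $\lambda_*=\frac12\inf_{x\ge x_*/2}h(x)$.

\begin{lemma}\label{Lpair}
There is $e_0>0$ with the following property. Suppose that a pair has
$\int_{t_0}^\infty e_S\,dt<\infty$, and that either
\begin{enumerate}
\item[(a)] $\lambda\le\lambda_*$ on $[t_0,\infty)$, or
\item[(b)] $w(t_0)>0$, $\int_{t_0}^\infty e_S\,dt\le e_0$, and
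$\sup_{t\ge t_0}\lambda<\inf\{h(x):x\ge y(t_0)-1\}$.
\end{enumerate}
Then $y\to\infty$, and the momenta have limits with $0<\lim p_i<\lim p_{i+1}$.
\end{lemma}

\begin{proof}
By (\ref{group}), $P_S$ and $\lambda$ have positive limits. Since
$w^2=1-\lambda/h(y)$, it suffices to show that $y\to\infty$ with $w>0$.

In case (b), $w$ stays bounded away from zero while $y\ge y(t_0)-1$. For small
$e_0$, (\ref{pair}) shows that $y$ never falls to that level, and that $y$ grows
linearly.

In case (a), $w^2\ge\frac12$ whenever $y\ge x_*/2$. Consider only times so late
that the error term in $\dot y$ has total integral less than $x_*/4$ in absolute
value. If at some such time $y\ge x_*$ and $w>0$, the argument for (b) applies. If
$y\ge x_*/2$ and $w<0$, then $y$ reaches $x_*/2$ in finite time. Also, $y$ cannot
stay below $x_*$ forever. Indeed, $h(y)\ge\lambda$ keeps $y$ away from $0$, so
(\ref{pair}) would give $p_{i+1}/p_i\to\infty$, whereas $1-w^2=\lambda/h$ is
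bounded below. The only remaining possibility is that $y$ crosses $[x_*/2,x_*]$
upward. By (\ref{pair}), $w>0$ during this crossing, and we are in the first
situation.
\end{proof}

\paragraph{Free flight.}
The next lemma adapts standard short-range scattering arguments \cite{Si}.

\begin{lemma}\label{Lfree}
(a) Given $N$, a bound on $P$, and $v_0>0$, there are $R_0$, larger than all
corners, and $C$ with the following property. Suppose $|p_i-p_j|\ge v_0$ at $t_0$
for all $i\ne j$, and all distances are at least $R_0$ on $[t_0,t_1)$. Then on
this interval each difference $q_j-q_i$ moves at speed at least $v_0/2$ in the
direction of $p_j-p_i$, and
\begin{equation}\label{free}
|p_i(t)-p_i(t_0)|+|\dot q_i(t)-p_i(t)|\le C\,D(t)^{-2},
\end{equation}
where $D(t)$ is the smallest distance occurring on $[t_0,t]$. If $t_1=\infty$,
then $p_i=c_i+O(t^{-2})$ and $q_i=c_it+\phi_i+O(t^{-1})$, with distinct $c_i>0$.

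(b) Such a solution is determined by its asymptotes $c_it+\phi_i$.

(c) The scattering solutions whose vector of outgoing speeds lies in a given null
set form a null set. The same holds for incoming speeds.
\end{lemma}

\begin{proof}
(a) As long as the distances move at speed at least $v_0/2$, the bounds
$g=O(x^{-2})$ and $g'=O(x^{-3})$ give (\ref{free}). For large $R_0$, this keeps
their speeds above $3v_0/4$, so the assumption persists. If $t_1=\infty$, all
distances grow linearly. Then $\dot p_i/p_i=O(t^{-3})$ and
$\dot q_i-p_i=O(t^{-2})$, and we integrate.

(b) Let $\Delta$ be the supremum over $t\ge R$ of the difference of two such
solutions. Integrate from infinity, using $|g'|+|g''|=O(x^{-3})$. The momenta
differ by $O(\Delta t^{-2})$ and the positions by $O(\Delta t^{-1})$. So
$\Delta=0$ for large $R$.

(c) Let $Z$ be the null set, and let $V\supset\mathbb R^N\times Z$ be open with
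small measure. For each solution in question, $(q(k)-kp(k),p(k))\in V$ for all
large integers $k$. By Lemma \ref{Lflow}(b) and Fatou's lemma, these solutions
form a set of measure at most $|V|$. Reflection gives the incoming case.
\end{proof}

\section{Rear-End Collisions with a Fast Pulson}

We rescale an overtaking sequence by the factor $\eps=1/P\sim1/c$. Then $P=1$, the
slow momenta are initially $\eps(b_j+o(1))$, and
\[
K=\eps(\mu+o(1)),\qquad \eps X\to0 .
\]

\subsection{Approach}

For $j\ge1$ let
\[
x_j=q_j-q_0,\qquad J_j=p_jh(x_j),\qquad
\tau_j=\int_{x_*}^{x_j}\frac{dx}{h(x)},
\]
and let $Q=1-p_0$. Equations (\ref{ode}) become
\begin{equation}\label{rel}
\dot x_j=-p_0h(x_j)+W_j,\qquad
\frac{\dot p_j}{p_j}=p_0h'(x_j)+\sum_{k\ge1,\,k\ne j}p_kh'(x_j-x_k),
\end{equation}
where $W_j=\sum_{k\ge1}p_k[h(x_k)-h(x_j-x_k)]$. We first show that $J_j$ and
$\tau_j-\tau_1$ are nearly constant until the slow pulsons are very close to the
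fast crest.

\begin{lemma}\label{Lapproach}
For every $M$ there are $L_0$ and $C$ such that the following holds for each fixed
$L\ge L_0$, once $\eps$ and $\eps X$ are small. Define $\ell\in(0,x_*)$ by
$h(\ell)=L\eps$. Suppose that a solution with $P=1$ satisfies, at some time,
\[
\ell\le x_1\le X,\qquad \sum J_j\le M\eps,\qquad \tau_n-\tau_1\le M .
\]
Then this time lies in an interval on which $x_1$ decreases from $X$ to $\ell$,
with $\dot x_1\le-\frac12h(x_1)$. On that interval, $h\asymp h(x_1)$ on
$[x_1,x_n]$ and $x_n-x_1\le Ch(x_1)$. Each of $\log J_j$ and $\tau_j-\tau_1$
varies there by at most $C(L^{-1}+\eps X)$.
\end{lemma}

\begin{proof}
Work on the maximal interval around the given time on which the three inequalities
hold with $2M$ in place of $M$. Write $h_1=h(x_1)\ge L\eps$ and
$\omega=\omega(x_n)$. Since $d\log h/d\tau=h'$ is bounded, $h\asymp h_1$ on
$[x_1,x_n]$. Therefore $x_n-x_1\le Ch_1\le Cx_1$, and
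\[
Q\le C\eps/h_1\le C/L,\qquad |h(x_j)-h(x_k)|+h(x_j-x_k)\le C\omega h_1 .
\]
It follows that $W_j=\sum_kJ_k+O(\eps\omega)=O(\eps)$. So $\dot x_1\le-h_1/2$ when
$L_0$ is large. The terms containing $p_0$ cancel in both of the following
derivatives:
\begin{align*}
\frac d{dt}\log J_j&=\sum_{k\ge1,\,k\neq j}p_kh'(x_j-x_k)
 +\frac{h'(x_j)}{h(x_j)}W_j=O(\eps\omega/h_1),\\
\dot\tau_j-\dot\tau_1&=\frac{W_j}{h(x_j)}-\frac{W_1}{h_1}=O(\eps\omega/h_1).
\end{align*}
By (\ref{h3}), the total variations are at most
\[
C\eps\int_\ell^{x_*}\frac{h'}{h^2}\,dx+C\eps X\le C(L^{-1}+\eps X).
\]
Hence the bounds involving $2M$ are never attained. The interval can end only at
$x_1=X$ and at $x_1=\ell$.
\end{proof}

\subsection{Escape}

After the collision, the fast pulse may consist of several tightly packed
particles, and it may shed some of them much later. We control this for all time
with a moving cutoff, a device familiar from soliton stability theory (see, for
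example, \cite{Mo}).

\begin{lemma}\label{Lescape}
Consider a sequence of solutions with $P=1$ and a fixed number of pulsons, and let
$\eps\to0$ and $X\to\infty$. Suppose that at $t=0$ the pulsons form a group $S_0$
in $x\le0$ with $P_{S_0}=O(\eps)$, and a group $S_0^c$ in $x\ge X$ with
$K_{S_0^c}=o(\eps)$. Let
\[
\xi(t)=\tfrac12(X+t),\qquad S=S(t)=\{i:q_i(t)\le\xi(t)\}.
\]
Then $S$ never loses a member, $S^c$ is never empty, and $\xi-q_i$ grows at rate
at least $\frac14$ for $i\in S$. Moreover $\int_0^\infty e_S\,dt=o(1)$ and,
uniformly in $t\ge0$,
\[
P_S=P_{S_0}(0)+o(\eps),\qquad K_S=K_{S_0}(0)+o(\eps^2),\qquad K_{S^c}=o(\eps).
\]
All but $O(\eps)$ of the momentum lies to the right of $\xi+\frac14(X+t)$.
\end{lemma}

\begin{proof}
The hypotheses give $K=P_{S_0}(0)+o(\eps)=O(\eps)$. By averaging, at each time
some particle position $q_*$ satisfies $\sum_jp_jh(q_j-q_*)\le2K$. So all but
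$O(\eps)$ of the momentum is within $1$ of $q_*$.

Let $\psi=\arctan$, and define $Y(t)$ by $\sum p_i\psi(q_i-Y)=0$. Then
$|Y-q_*|\le2$. Write $\psi_i,\psi_i'$ for the values at $q_i-Y$. Differentiation
gives
\[
(1-\dot Y)\sum_ip_i\psi_i'=\sum_{i,j}p_ip_j\psi_i'\,h(q_i-q_j)
-\sum_{i<j}p_ip_j(\psi_j-\psi_i)\,h'(q_j-q_i).
\]
The right side is $O(K)$ by (\ref{h1}), and $\sum p_i\psi_i'\gtrsim1$. Thus
$\dot Y=1+O(\eps)$ and $Y\ge X-C+\frac34t$. This proves the last assertion, and
shows that $S^c$ is not empty.

Consequently $|u|=o(1)$ on $x\le\xi+1$. So particles can cross $\xi$ only from
right to left, and afterwards they fall behind it at rate at least $\frac14$.
Moreover
\[
e_S\le C(X+t)^{-2}+C\eps\sum_{i\in S}(1+\xi-q_i)^{-2},
\]
and therefore $\int e_S\,dt\le C(X^{-1}+\eps)$.

Retaining the interaction of $S$ with the bulk of the momentum, we have
\begin{equation}\label{split}
K\ge K_{S^c}+(1-o(1))P_S .
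\end{equation}
Hence $P_S\le P_{S_0}(0)+o(\eps)$ and $K_S=O(\eps^2)$. By (\ref{group}), the total
change between the times at which $S$ gains members is $o(\eps)$ for $P_S$ and
$o(\eps^2)$ for $K_S$. The jumps of $P_S$ are positive, so by the upper bound they
sum to $o(\eps)$. Each jump of $K_S$ is at most $C\eps$ times the corresponding
jump of $P_S$. This proves the estimates for $P_S$ and $K_S$. The one for
$K_{S^c}$ now follows from (\ref{split}).
\end{proof}

\subsection{Rounded Crests}

\begin{proof}[Proof of Theorem \ref{fusion}]
Apply Lemma \ref{Lapproach} at $t=0$ with one fixed large $L$. Put
$\delta=x_n-x_1$. At the time $t_1$ when $x_1=\ell$, we have
\[
p_0\ge\tfrac12,\qquad Q\gtrsim1,\qquad \delta\le C_1\eps .
\]
Let $\nu=h(\ell)/\ell=L\eps/\ell$. Because $\alpha>1$, (\ref{h2}) gives $\nu\to0$.
So the slow group is now much narrower than its distance to the fast pulson. We
show that it stays narrow, and therefore collides as a single particle.

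Set $X'=\log(1/\eps)$. Let $I$ be the maximal interval starting at $t_1$ on which
$\delta\le2C_1\eps$ and $x_1\le X'$. On $I$,
\begin{equation}\label{Kint}
K_{\{1,\dots,n\}}\le h(2C_1\eps)=O(\eps^\alpha)=o(\eps).
\end{equation}
Conservation of $K$ then gives $p_0\sum p_jh(x_j)=\eps(\mu+o(1))$. Hence
$x_n\gtrsim\ell$ by (\ref{h2}), and so $x_1\gtrsim\ell$. Thus $\delta/x_1=o(1)$,
and (\ref{h1}) gives $h(x_j)=(1+o(1))h(x_1)$. We obtain, uniformly on $I$,
\begin{equation}\label{twobody}
p_0Q\,h(x_1)=\eps(\mu+o(1)),\qquad \dot x_1=(Q-p_0+o(1))\,h(x_1).
\end{equation}

Whenever $\frac14\le p_0\le p_0(t_1)$, the first relation forces $x_1\asymp\ell$,
so that
\[
-\dot p_0=p_0\sum p_jh'(x_j)\gtrsim\nu .
\]
Therefore, within $I$, $p_0$ falls to $\frac14$ in time at most $C/\nu$ and then
stays below $\frac14$. From then on $\dot x_1\ge\frac13h(x_1)$. By (\ref{h2}) and
$\alpha>1$, the integral of $1/h$ from a fixed multiple of $\ell$ to $x_*$ is
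$O(1/\nu)$. Hence
\[
|I|\le C(\nu^{-1}+X').
\]

Next, (\ref{rel}) gives $\dot\delta\le-p_0[h(x_n)-h(x_1)]+h(\delta)$. The first
term is nonpositive if $x_n\le x_*$. Otherwise $p_0=O(\eps)$ by (\ref{twobody}),
and that term is $O(\eps\delta)$. So $\delta$ increases on $I$ by at most
\[
C\bigl(h(2C_1\eps)+\eps^2\bigr)(\nu^{-1}+X')
\le C\eps\bigl[(\eps/\ell)^{\alpha-1}+\ell+(\eps^{\alpha-1}+\eps)X'\bigr]=o(\eps).
\]
Thus $I$ ends at a time $t_2$ with $x_1=X'$. At that time
$p_0=\eps(\mu+o(1))$, by (\ref{twobody}). In the original units this time is
$t_c=\eps t_2\le C\eps(\nu^{-1}+X+X')\to0$.

By (\ref{Kint}), Lemma \ref{Lescape} applies from $t_2$ on, after a translation,
with $S_0=\{0\}$ and with $X'$ in place of $X$. For all later times,
\begin{equation}\label{after}
P_S=\eps(\mu+o(1)),\qquad K_S=o(\eps^2),\qquad K_{S^c}=o(\eps).
\end{equation}
By averaging, some particle of $S$, at a position $\xi_1$, satisfies
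\[
\sum_{j\in S}p_jh(q_j-\xi_1)\le2K_S/P_S=o(\eps).
\]
The same argument gives a point $\xi_2$ for $S^c$. So each group has all but
$o(\eps)$ of its momentum within $\eta$ of its point. The last assertion of Lemma
\ref{Lescape} gives $\xi_2-\xi_1\to\infty$. Dividing the momenta by $\eps$
completes the proof.
\end{proof}

\subsection{Peaked Crests}

Near a peaked crest, the equations reduce to those of the piecewise linear
solutions of Hunter and Saxton \cite{HuS}. These decouple in gap variables.

\begin{proof}[Proof of Theorem \ref{peaked}]
Dilating $x$ and $t$, we may take $\kappa=1$. Put
\[
E_0=a+br,\qquad E_1=b(1-r),\qquad \rho=br/E_0 .
\]
Then (\ref{map}) reads $\tilde a=E_0+\rho E_1$, $\tilde b=(1-\rho)E_1$ and
$e^{-\tilde\sigma}=\rho E_1/\tilde a$. Fix a large $L$. Write $\approx$ for
equality up to a factor $1+O(1/L)+o(1)$. Here the $O$-constant is independent of
$L$, and $o(1)$ refers to $\eps\to0$ with $L$ fixed.

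Apply Lemma \ref{Lapproach} at $t=0$. At the time $t_1$ when $x_1=\ell$, we have
$\tau_2-\tau_1=(1+o(1))\log(x_2/x_1)$. Therefore
\begin{equation}\label{entry}
x_1\approx L\eps,\qquad x_2\approx L\eps/r,\qquad
p_1\approx a/L,\qquad p_2\approx br/L .
\end{equation}
For $k=0,1$, let $d_k=q_{k+1}-q_k$ and $B_k=\sum_{j>k}p_j$. Until
$t_2=t_1+2\log L$ the gaps remain $o(1)$, since their logarithms have bounded
derivatives. So $h'=1+o(1)$ on the range of the distances, and (\ref{ode}) gives
\[
\dot B_k=(1+o(1))B_k(1-B_k),\qquad \dot d_k=(2B_k-1+o(1))\,d_k .
\]
Up to factors $1+o(1)$, the product $d_kB_k(1-B_k)$ is thus constant on
$[t_1,t_2]$, while $B_k/(1-B_k)$ is multiplied by $L^2$. Using (\ref{entry}), we
find at $t_2$
\[
d_kB_k(1-B_k)\approx\eps E_k,\qquad
\frac{B_0}{1-B_0}\approx LE_0,\qquad \frac{B_1}{1-B_1}\approx\rho LE_0 .
\]
Solving these relations gives
\[
p_0\approx\frac1{LE_0},\qquad p_1\approx\frac{1-\rho}{\rho LE_0},\qquad
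d_0\approx\eps LE_0^2,\qquad d_1\approx\eps L\rho E_0E_1,
\]
and hence
\[
p_0\,h(d_0+d_1)\approx\eps\tilde a,\qquad p_1\,h(d_1)\approx\eps\tilde b,\qquad
\frac{d_1}{d_0+d_1}\approx e^{-\tilde\sigma}.
\]
Now apply Lemma \ref{Lapproach} to the reflected solution, with
$\frac12\rho E_0E_1L$ in place of $L$. It shows that $d_1$ increases to $X$. When
it arrives there, $p_0\approx\eps\tilde a$, $p_1\approx\eps\tilde b$ and
$d_0\approx\tilde\sigma$. Since $d_1$ was bounded on $[0,t_2]$, this is the first
positive time at which $d_1=X$. That time does not depend on $L$, so we may let
$L\to\infty$.
\end{proof}

\subsection{Three-Pulson Scattering}

Take $n=2$ and define $\Pi^-=ab\,h(\sigma)$. Define $\Pi^+=0$ for a rounded crest,
and $\Pi^+=\tilde a\tilde b\,h(\tilde\sigma)$ for a peaked one. In the peaked
case, (\ref{map}) gives
$\tilde a+\tilde b=\mu$ and
$\tilde a\tilde b(1-e^{-\kappa\tilde\sigma})=ab(1-e^{-\kappa\sigma})$. So
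\begin{equation}\label{F}
\frac{\Pi^+}{\Pi^-}=\frac{F(\tilde\sigma)}{F(\sigma)},\qquad
F(x)=\frac{1-g(x)}{1-e^{-\kappa x}} .
\end{equation}

\begin{proposition}\label{three}
Suppose that $4\Pi^+/\mu^2<\lambda_*$. Suppose also that either
$4\Pi^-/\mu^2<\lambda_*$, or
\begin{equation}\label{wide}
a>b,\qquad \sigma>1,\qquad 4\Pi^-/\mu^2<\inf_{x\ge\sigma-1}h(x).
\end{equation}
Then all but finitely many members of an overtaking sequence are scattering
solutions. In the original units, the two slower speeds at $t=\pm\infty$ have sum
$\mu+o(1)$ and product $\Pi^\pm+o(1)$. Consequently
\begin{equation}\label{gain}
(c_3^+)^2-(c_1^-)^2\to2(\Pi^+-\Pi^-).
\end{equation}
\end{proposition}

\begin{proof}
For the past, apply Lemma \ref{Lescape} to the reflected solution at $t=0$, with
$S_0$ the slow pair. Since $S^c$ is never empty, $S=S_0$ for all time. The pair
has $\lambda=4\Pi^-/\mu^2+o(1)$ uniformly, and $\int e_S\,dt=o(1)$. By Lemma
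\ref{Lpair}(a) or (b), it separates. The limits of $P_S$ and $K_S$ are the sum and
product of its speeds. The third pulson recedes from the pair, and its momentum
converges because $P$ is conserved. For the future with a peaked crest, use the
same argument from the time given by Theorem \ref{peaked}.

For the future with a rounded crest, we start from (\ref{after}) with $S=\{0\}$.
Suppose pulson $1$ never joins $S$. Then $q_1-q_0$ grows at least linearly, so
Lemma \ref{Lpair}(a) applies to the pair $\{1,2\}$, for which $\lambda=o(1)$. This
pair separates and $\lim\dot q_1=\lim p_1=o(1)$. So $\xi$ overtakes $q_1$, a
contradiction. Hence eventually $S=\{0,1\}$. This pair has $\lambda=o(1)$ by
(\ref{after}), and Lemma \ref{Lpair}(a) finishes the argument as before.

The squares of the slow speeds sum to $\mu^2-2\Pi^\pm+o(1)$. So (\ref{gain})
follows from (\ref{cons}).
\end{proof}

\paragraph{The triangular compacton.}
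For a peaked crest, fix $a$ and $\sigma$ and let $b\to0$. Then $\Pi^\pm=O(b)$, so
Proposition \ref{three} applies. Also $\tilde\sigma\to\infty$, and so
\begin{equation}\label{smallb}
\Pi^+/\Pi^-\to1/F(\sigma).
\end{equation}
For $g=(1-|x|)_+$ and $\sigma=1$, the height of the smallest pulson is therefore
multiplied by a factor close to $1-1/e$. This kernel is listed among the
integrable cases in \cite{FH}, through its relation to the Hunter--Saxton
equation. With the truncation at $|x|=1$, however, its collisions are not elastic.

\section{Reversibility and Amplification}

\subsection{A Collision That Feeds the Fast Pulson}

By (\ref{gain}), fusion costs the fast pulson energy. In the reflected process, a
slow pulson splits in two and the fast pulson gains energy.

\begin{proposition}\label{block}
Let $g$ be admissible and not of the form $e^{-\kappa|x|}$. There are $\gamma>0$
and $R_1\ge1$ such that, for every $R\ge R_1$, the three-pulson scattering
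solutions with
\begin{equation}\label{blockeq}
c_2^-<c_1^-/R,\qquad (c_3^+/c_1^-)^2>1+\gamma/R^2
\end{equation}
form a set of positive measure. For a rounded crest, any $\gamma<\frac12$ is
allowed.
\end{proposition}

\begin{proof}
We choose $a,b,\sigma$ satisfying the hypotheses of Proposition \ref{three}, with
$\mu<1$ and $2|\Pi^+-\Pi^-|>\gamma$.

For a rounded crest, take $b<a<\frac12$, both close to $\frac12$, and then take
$\sigma$ large. Then (\ref{wide}) holds, and $2\Pi^-$ is as close to $\frac12$ as
we wish. For a peaked crest, take $\sigma$ with $F(\sigma)\ne1$, $a=\frac12$, and
$b$ small. By (\ref{smallb}), $\Pi^+\neq\Pi^-$, so some $\gamma>0$ will do.

Consider the solutions that start within $1/R$ of $q=(-\sqrt R,0,\sigma)$,
$p=(R,a,b)$. They form a set of positive measure. Any sequence of them with
$R\to\infty$ is an overtaking sequence. So for large $R$ all of them are
scattering solutions, with fast speeds $R+o(1)$, slow speeds at most $\mu+o(1)$,
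and with (\ref{gain}) holding uniformly. If $\Pi^+>\Pi^-$, they satisfy
(\ref{blockeq}). If $\Pi^+<\Pi^-$, their reflections do.
\end{proof}

\subsection{Chains of Collisions}

We now send one pulson through many such collisions. The slow pulsons also meet
one another, and we arrange for these meetings to be separate two-body collisions.

\begin{lemma}\label{Lchain}
Let $\mathcal A\subset\Omega_n$ and $\mathcal A'\subset\Omega_{n'}$ be sets of
scattering solutions of positive measure. There are $z\in\mathcal A$ and a
rescaled member $z'$ of $\mathcal A'$ with the following properties. The largest
outgoing speed $c$ of $z$ is the largest incoming speed of $z'$. For every
$\eta>0$, there is a set of scattering solutions of positive measure in
$\Omega_{n+n'-1}$ for which, up to errors less than $\eta$:
\begin{itemize}
\item the incoming speeds are those of $z$, together with those of $z'$ other
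than $c$;
\item the outgoing speeds are those of $z'$, together with those of $z$ other
than $c$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{General position.}
Let $c_1,\dots,c_n=c$ be the outgoing speeds of $z$, and let $c_j'$ be those of
$z'$ after rescaling. For $t\ge1$, consider the two families of \emph{tracks}
\[
x=c_it\quad(i<n),\qquad x=c+c_j'(t-1)\quad(j\le n').
\]
Tracks of the same family do not meet for $t>1$. Tracks $i$ and $j$ of different
families meet exactly when $c_i>c'_j$. They do so at the time $t_{ij}>1$ given by
\[
1-1/t_{ij}=(c-c_i)/(c-c_j').
\]
We require that all pairs $c_i,c_j'$ with $i<n$ be ordinary, and that the $t_{ij}$
be distinct.

Fix the member of $\mathcal A'$, which fixes the ratios $c_j'/c$. The first
requirement excludes a null set of values of each $c_i/c$. A coincidence
$t_{ij}=t_{i'j'}$ is impossible if $i=i'$ and $j\ne j'$. If $i\ne i'$, it is a
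nontrivial linear relation among $c_i,c_{i'},c$. By Lemma \ref{Lfree}(c), only a
null set of $z$ is excluded. Reflection exchanges the roles of $z$ and $z'$. So
for fixed $z$, the corresponding requirements in the past exclude a null subset of
$\mathcal A'$. By Fubini's theorem we can choose $z,z'$ satisfying all the
requirements.

\emph{Initial data.}
Let $T$ be large. Delay $z'$ by $T$, and translate it by $cT+O(1)$ so that its
incoming asymptote of speed $c$ coincides with the outgoing asymptote of $z$ of
that speed. The outgoing asymptotes of $z$ and the incoming asymptotes of $z'$ are
then $n+n'-1$ lines. Their positions and slopes at $t=T/2$ define a point of phase
space. We take data at time $T/2$ in the ball of radius $T^{-2}$ about this point.

Take any sequence $T\to\infty$ and any solutions with such data. It is enough to
find a subsequence of scattering solutions whose speeds converge to the asserted
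values. We pass to subsequences freely. By the reflection symmetry of the
construction, we need only treat $t\ge T/2$.

\emph{The collision described by $z'$.}
Fix a large $R$. On $[T/2,T-R]$ the lines are at mutual distances $\gtrsim T-t$.
While each particle is within $1$ of its line, we have $\dot p_i=O((T-t)^{-3})$
and $\dot q_i-p_i=O((T-t)^{-2})$. So the momenta deviate from the slopes by
$O((T-t)^{-2})$, and the positions deviate from the lines by $O((T-t)^{-1})$. For
large $R$, these bounds therefore persist up to $T-R$.

Undo the delay and the translation. By compactness, the last $n'$ particles
converge locally uniformly on $(-\infty,-R]$ to a solution with the incoming
asymptotes of $z'$. By Lemma \ref{Lfree}(b), this solution is $z'$. Each of the
other particles is at distance $\gtrsim T$ from all the rest. So Lemma
\ref{Lflow}(a) extends the convergence to every compact time interval.

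\emph{The remaining collisions.}
Dilate the tracks by $T$. Call a sequence of times $s\ge T$ \emph{clean} if, at
time $s$, all distances tend to infinity and the particles can be matched with the
tracks so that momenta are within $o(1)$ of the slopes and positions are within
$o(s)$ of the tracks. An \emph{inversion} is a pair of tracks for which the
particle of the faster track is on the left. By the previous step, $s=T+R_T$ is
clean if $R_T\to\infty$ slowly enough. Its inversions are exactly the pairs that
meet at the times $Tt_{ij}$.

Start at a clean time $s$ whose inversions are among these pairs. Let $s^*$ be the
first later time at which a distance equals the constant $R_0$ of Lemma
\ref{Lfree}. If $s^*=\infty$, all distances increase. Lemma \ref{Lfree}(a) then
gives the asserted outgoing speeds.

Otherwise, on $[s,s^*]$,
\[
D(t)\ge\min\{D(s),\,R_0+\tfrac12v_0(s^*-t)\}.
\]
By (\ref{free}), the positions at time $s^*$ are within $o(s^*)$ of the tracks.
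The two particles at distance $R_0$ are adjacent and approaching, so their tracks
form an inversion $(i,j)$. It follows that $s^*/T\to t_{ij}$. By general position,
all other distances are then $\gtrsim T$.

Recenter the pair at time $s^*$. By (\ref{free}) and compactness, it converges on
$(-\infty,0]$ to a two-pulson solution with incoming speeds $c_i,c_j'$. These
speeds are ordinary, so that solution continues to a scattering solution which
exchanges them. By Lemma \ref{Lflow}(a), $s^*+R_T$ is clean when $R_T\to\infty$
slowly enough, with the two particles exchanging tracks. One inversion has been
removed and none created. After finitely many repetitions, $s^*=\infty$.
\end{proof}

\subsection{Growth of the Largest Pulson}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale so that $c_1^-=1$. All incoming speeds then lie in $(0,1]$, and
(\ref{cons}) gives
\[
(c_N^+-\tfrac12)^2\le\sum(c_i^+-\tfrac12)^2=\sum(c_i^--\tfrac12)^2\le N/4 .
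\]
This is the upper bound. Part (i) follows from the conservation of the spectrum of
(\ref{lax}); all positive multipeakons are scattering solutions \cite{BSS}.

Let $g$ be any other admissible kernel, and take $\gamma,R_1$ from Proposition
\ref{block}. For $N=1,2$ the scattering solutions have positive measure and
$A_N=1$. For $N=2$ this follows from Lemma \ref{Lpair}(a) and (\ref{cons}).

Suppose that the scattering solutions in $\Omega_N$ have positive measure. Let
$\mathcal A$ consist of those with $A_N-\eta<c_N^+/c_1^-\le A_N$. Let
$\mathcal A'$ be the set (\ref{blockeq}) with $R=\max(A_N,R_1)$. Apply Lemma
\ref{Lchain}. The two incoming speeds contributed by $z'$ are less than
$c_N^+/R\le c_1^-$, where these symbols refer to $z$. So, up to arbitrarily small
errors, the largest incoming speed is unchanged. The square of the largest
outgoing speed is multiplied by at least $1+\gamma/R^2$. Letting $\eta\to0$, we
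get
\[
A_{N+2}^2\ge A_N^2+\gamma\min\{1,\,A_N^2/R_1^2\}.
\]
Hence $A_N>1$ for all $N\ge3$, and $A_N\ge R_1$ after finitely many steps. From
then on $A_{N+2}^2\ge A_N^2+\gamma$. Therefore $\liminf A_N^2/N\ge\gamma/2$, which
proves (ii). For a rounded crest, let $\gamma\to\frac12$ and combine this with the
upper bound to obtain (iii).
\end{proof}

\begin{proof}[Proof of the Corollary]
For a scattering solution, $\|u(t)\|_\infty\to\|g\|_\infty\max_ic_i^\pm$ as
$t\to\pm\infty$. So Theorem \ref{main}(ii) rules out both elasticity and the
uniform bound unless $g$ is exponential.

It remains to prove the bound for $g=e^{-|x|}$. Let $\Lambda$ be the largest
eigenvalue of (\ref{lax}). The kernel $e^{-|x-y|/2}$ is positive definite, so it
equals $\langle f_x,f_y\rangle$ for unit vectors $f_x$ in a Hilbert space. Then
$\Lambda$ is the norm of $\sum p_jf_{q_j}\otimes f_{q_j}$, whose quadratic form at
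$f_x$ is $u(x)$. Thus $\|u\|_\infty\le\Lambda$.

Conversely, $\Lambda\le\max_i\sum_jp_je^{-|q_i-q_j|/2}$. The function $e^{-|x|/2}$
is the convolution of $g$ with the positive measure
$\frac12\delta(x)+\frac38e^{-|x|/2}$, which has mass $2$. So
$\Lambda\le2\|u\|_\infty$. Since $\Lambda$ is conserved, the bound holds with
$C=2$.
\end{proof}

\section{Conclusions}

For admissible Green's functions, the elasticity of two-pulson collisions extends
to three or more pulsons only in the Camassa--Holm case. More precisely:
\begin{enumerate}
\item The limiting effect of a fast pulson is determined by its crest. A rounded
crest fuses the slow pulsons, so their individual speeds are lost. A peaked crest
acts on a pair by the map (\ref{map}), which preserves the energy of every pair
only if $g$ is exponential.
\item The amplification factor is either identically $1$ or of order $\sqrt N$. No
intermediate growth rate occurs.
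\item For rounded crests, momentum and energy are asymptotically the only
obstacles to amplification. In the nearly optimal solutions, about $N/2$ pulsons of
height close to $1$ each share their momentum with a much smaller partner. The
energy released is collected by one pulson of height close to $\frac12\sqrt N$.
\end{enumerate}
These results concern finitely many positive pulsons on the line. They do not
address the emergence of pulsons from smooth data, or head-on collisions. We have
not determined the best constant in Theorem \ref{main}(ii) for peaked crests.

\section{Appendix on Corners of the Green's Function}

The following lemma is standard when $g$ has no corners. Part (c) uses a volume
argument of the kind that shows collisions to be improbable in celestial mechanics
\cite{Sa}.

\begin{lemma}\label{Lflow}
(a) Let $z$ be a solution on a compact interval containing $t_0$. Let $z_k$ be
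Lipschitz curves that satisfy (\ref{ode}) almost everywhere up to errors tending
uniformly to zero, with $z_k(t_0)\to z(t_0)$. Then $z_k\to z$ uniformly. In
particular, solutions are unique and depend continuously on their data.

(b) For $V$ open, the initial points of the solutions on $[0,t]$ with $z(t)\in V$
form a set of outer measure at most $|V|$.

(c) Almost every point of $\Omega_N$ is the initial point of a global solution.
\end{lemma}

\begin{proof}
(a) Let $\Delta_q(t)$ and $\Delta_p(t)$ be the largest errors in position and
momentum on $[t_0,t]$, and let $\Delta$ be their sum. We argue while $\Delta$ is
small. The position equations are Lipschitz, so $\Delta_q\le o(1)+C\int\Delta$. In
the momentum equations, the Lipschitz estimate fails only when a distance of $z$
is within $2\Delta_q(t)$ of a corner. The crossings have nonzero speed, so these
times have measure $O(\Delta_q(t))$. Thus
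$\Delta_p\le o(1)+C\int\Delta+C\Delta_q$, and Gronwall's inequality applies.
Earlier times are treated in the same way.

(b) Smooth $g$ within $1/k$ of its corners, keeping its Lipschitz constant
bounded. The smoothed flows are complete and preserve measure. They converge to
any given solution by the proof of (a), since the smoothing adds only a set of
exceptional times of measure $o(1)$. Now apply Fatou's lemma.

(c) Call a point of $\Omega_N$ \emph{tangential} if some distance $y=q_j-q_i$ is
at a corner and $\dot y=0$. Through any other point there is a local solution. It
is obtained by using, in each time direction, the branch of $g'$ that each
distance enters. Hence a maximal solution can end only at a tangential point.

Fix a compact set of data and a time $T$. Up to time $T$ the solutions stay in a
relatively compact open subset of $\Omega_N$. Let $V_\eta$ be the part of that
subset in which some distance $y$ is less than $C\eta$ from a corner and has
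$|\dot y|<C\eta$. For fixed $q$, the derivative $\dot y$ is linear in $p$, and the
coefficient of $p_j$ is $h(y)\gtrsim1$. So $|V_\eta|=O(\eta^2)$. Both $y$ and
$\dot y$ are Lipschitz in time. A solution that ends by time $T$ therefore lies in
$V_\eta$ at one of the times $0,\eta,2\eta,\dots\le T$. By (b), the corresponding
data have outer measure $O(\eta)$. Let $\eta\to0$, and use reflection for negative
times.
\end{proof}

By (a) and (c), the set of scattering solutions and their asymptotic speeds are
measurable.

\end{document}
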